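# De Finetti Theorems for Arbitrary States on the Unitary Dual Group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baraquin, Cébron, Franz, Maassen and Weber characterized the finite sequences whose distribution is fixed by the Haar trace of the unitary dual group. We solve this problem for every state, with no assumption of traciality, faithfulness or boundedness. The fixed distributions are parametrized by an explicit convex cone, which depends only on the first and second moments of the state. We also determine exactly which states can replace the Haar trace in their theorem; a coin toss between two unitary matrices is enough. Finally, we prove the converse, in distribution, of their "half a de Finetti theorem" for bialgebra actions, already for sequences of length two.

## 1 Introduction

A de Finetti theorem describes all distributions with a given symmetry. Here the symmetry is multiplication of a column $X$ of noncommutative random variables by a unitary matrix $U$ whose entries are $*$-free from those of $X$. The law of $U$ is a state on the Brown algebra $\operatorname{Pol}(U_n^{\rm nc})$, the universal $*$-algebra generated by the entries of a unitary $n\times n$ matrix.

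### 1.1 Overview of earlier results

| Symmetry | Sequence | Description | Ref. |
|---|---|---|---|
| $S_n^+$ | infinite | free with amalgamation | [8] |
| $U_n^+$ | infinite | operator-valued circular | [5] |
| quantum groups containing $S_n^+$ | infinite | list of possible types | [9] |
| free easy quantum groups | finite | linear conditions on cumulants | [13] |
| one suitable free unitary | one variable | $R$-diagonal | [11] |
| Haar trace of $U_n^{\rm nc}$ | finite | $R$-diagonal family | [1] |
| any state on $U_n^{\rm nc}$ | finite | Theorems A–C | here |

The closest result is [1, Theorem 4.2]. It concerns the Haar trace $h_n$, which absorbs all tracial states under free convolution [4]. For $n\ge2$ there is no state absorbing all states [4], so a theorem about one distinguished state cannot cover the whole action.

For one variable, Śniady and Speicher [11] deduce $R$-diagonality from invariance under a single unitary by multiplying free copies of it. We use the same iteration.

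### 1.2 The role of Boolean cumulants

For a general state, the equation $UX\sim X$ is nonlinear in the free cumulants of $X$, and the difficulty is to decide which of its solutions are positive. Boolean cumulants suit this question, because in these coordinates the positive distributions form a convex cone. Our main step, Proposition 4.2, shows that for suitable initial distributions the peripheral part of the Boolean cumulants evolves linearly.

For $n=1$ and the Haar measure, our parameters correspond to the $\eta$-diagonal distributions of Bercovici, Nica, Noyes and Szpojankowski [3].

## 2 Main results

Let $\mathcal Q_n=\mathbb C\langle t_1,t_1^*,\dots,t_n,t_n^*\rangle$, and let $\mathcal Q_n^\circ$ be the ideal of polynomials without constant term. A *distribution* is a state $\varphi$ on $\mathcal Q_n$. We realize it by a column $X=(x_i)$, and write $t=(t_i)$ for the column of indeterminates. Limits of functionals are pointwise.

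Fix a state $\psi$ on $\operatorname{Pol}(U_n^{\rm nc})$. Let $B$ be the image of this algebra in the GNS representation, and let $U=(u_{ij})\in M_n(B)$. Put $\alpha(t_i)=\sum_ju_{ij}t_j$ and
$$\psi\star\varphi=(\psi*\varphi)\circ\alpha .$$
This is the distribution of $Y=UX$. Let $E\colon B\sqcup\mathcal Q_n\to B$ be the conditional expectation of the free product. We call $\varphi$

- *stationary* if $\psi\star\varphi=\varphi$;
- *invariant* if $E\circ\alpha=\varphi(\cdot)1$.

Invariance implies stationarity. The two notions correspond to conditions (3) and (2), respectively, of [1, Theorem 4.2].

### 2.1 A finite de Finetti theorem for every state

Applying $\psi$ entrywise, define a contraction $M$ and two unital completely positive maps on $M_n(\mathbb C)$:
$$M=\psi(U),\qquad S(a)=\psi(U^*aU),\qquad T(a)=\psi(UaU^*).$$
For a word $\varepsilon\in\{\varnothing,*\}^m$ and a functional $f$ on $\mathcal Q_n^\circ$, put
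$$f_\varepsilon=\big(f(t_{i_1}^{\varepsilon_1}\cdots t_{i_m}^{\varepsilon_m})\big)_{i_1,\dots,i_m}\in(\mathbb C^n)^{\otimes m}.$$
Partition the positions $1,\dots,m$ as follows. The set $\{j,j+1\}$ is an *inner pair* if $(\varepsilon_j,\varepsilon_{j+1})=(*,\varnothing)$. The set $\{1,m\}$ is the *outer pair* if $(\varepsilon_1,\varepsilon_m)=(\varnothing,*)$. All other positions are singletons. Let $L_\varepsilon$ be the tensor product, over the blocks, of the following maps.

| Block | Tensor factor read as | Map |
|---|---|---|
| singleton $\varnothing$ | column $\xi$ | $\xi\mapsto M\xi$ |
| singleton $*$ | row $\xi^*$ | $\xi^*\mapsto\xi^*M^*$ |
| inner pair | functional $f(a)=\sum a_{kl}v_{kl}$ | $f\mapsto f\circ S$ |
| outer pair | matrix $a$ | $a\mapsto T(a)$ |

The Cesàro means of the powers of $L_\varepsilon$ converge to a projection $P_\varepsilon$ onto $\operatorname{Fix}L_\varepsilon$. Define $L$ and $P$ on functionals by $(Lf)_\varepsilon=L_\varepsilon f_\varepsilon$ and $(Pf)_\varepsilon=P_\varepsilon f_\varepsilon$.

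Let $\mathcal C$ be the closed convex cone of Hermitian functionals $\ell$ on $\mathcal Q_n^\circ$ with $\ell(q^*q)\ge0$ for all $q\in\mathcal Q_n^\circ$. The Boolean cumulants $b^\varphi$ of a distribution belong to $\mathcal C$, and each $\ell\in\mathcal C$ comes from exactly one distribution $\varphi_\ell$ (Lemma 3.1).

**Theorem A.** *For every state $\psi$, the map $\varphi\mapsto Pb^\varphi$ is a bijection from the stationary distributions onto the cone*
$$\mathcal C_\psi=\{\ell\in\mathcal C: L\ell=\ell\}.$$
*Its inverse is $\ell\mapsto\lim_{k\to\infty}\psi^{\star k}\star\varphi_\ell$.*

### 2.2 Descriptions by free cumulants

An eigenvalue is *peripheral* if it has modulus one. Let $\Gamma$ be the group generated by the peripheral eigenvalues of $M$ and $S$. Write $\kappa_\varepsilon$ for the tensors of free cumulants of $\varphi$. The next result is of Choquet–Deny type.

**Theorem B.** *The following are equivalent:*

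1. *Every stationary distribution is invariant.*
2. *Whenever $M\xi=\lambda\xi$ with $|\lambda|=1$, we have $U\xi=\lambda\xi$. Whenever $T(a)=\lambda a$ with $\lambda\in\Gamma$, we have $UaU^*=\lambda a$.*

*In this case $\varphi$ is stationary if and only if $L_\varepsilon\kappa_\varepsilon=\kappa_\varepsilon$ for all $\varepsilon$. Every tracial state satisfies these conditions.*

Let $\rho$ be a state on $M_n(\mathbb C)$, with values $\rho_{ij}=\rho(e_{ij})$ on the matrix units. Call $\varphi$ *$\rho$-diagonal* if its free cumulants vanish except for
$$\kappa_{2r}(x_{i_1}^*,x_{j_1},\dots,x_{i_r}^*,x_{j_r})=\beta_r\,\rho_{i_1j_1}\cdots\rho_{i_rj_r},$$
$$\kappa_{2r}(x_j,x_{i_1}^*,x_{j_1},\dots,x_{i_{r-1}}^*,x_{j_{r-1}},x_i^*)=\beta_r'\,\delta_{ij}\,\rho_{i_1j_1}\cdots\rho_{i_{r-1}j_{r-1}},$$
for some scalars $\beta_r,\beta'_r$. For the normalized trace $\rho=\operatorname{tr}$, this is condition (1) of [1, Theorem 4.2].

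**Theorem C.** *The following are equivalent:*

1. *Every stationary distribution is $\rho$-diagonal.*
2. *$M^k\to0$, $S^k\to\rho(\cdot)1$, and $\operatorname{Fix}T=\mathbb C1$.*
3. *The stationary, the invariant and the $\rho$-diagonal distributions coincide.*

The Haar trace has $M=0$ and $S=T=\operatorname{tr}(\cdot)1$. Thus [1, Theorem 4.2] is the case $\psi=h_n$.

### 2.3 A full de Finetti theorem for bialgebra actions

Invariance under the bialgebra action means that
$$\sum_{k_1,\dots,k_m}u_{i_1k_1}^{\varepsilon_1}\cdots u_{i_mk_m}^{\varepsilon_m}\,v_k=v_i1\qquad\text{for all } i \tag{2.1}$$
holds in $\operatorname{Pol}(U_n^{\rm nc})$, for every $\varepsilon$ and $v=\varphi_\varepsilon$. Let $s_1,\dots,s_n$ be the left annihilation operators on the full Fock space, and let $\omega$ be the vacuum state.

**Theorem D.** *Let $n\ge2$ and let $x_1,\dots,x_n$ lie in a noncommutative probability space $(A,\varphi)$. The following are equivalent:*

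1. *Their distribution is invariant under the bialgebra action.*
2. *The equations (2.1) hold in the single representation $u_{ik}\mapsto e_{ki}$.*
3. *The family $(x_i)$ has the same distribution as $(s_i\otimes x_1)$ under $\omega\otimes\varphi$.*
4. *The family $(x_i)$ has the same distribution as a $D$-valued free centered circular family $(z_i)$ with identical variances and $F(z_i^*dz_i)=0$ for all $d\in D$. Here $F$ is a state-preserving conditional expectation onto a subalgebra $D$.*

The implication (4) → (1) is the content of [1, Proposition 6.5], where the converse was not obtained.

## 3 Preliminaries

Inner products are linear in the second variable. GNS spaces and their free products are taken without completion.

### 3.1 Boolean cumulants

Let $(H,\Omega)$ be the GNS space of $\varphi$, and let $Q$ be the projection onto $H^\circ=\Omega^\perp$. For letters $z_j\in\{t_i,t_i^*\}$, put
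$$b^\varphi(z_1\cdots z_m)=\langle\Omega,z_1Qz_2\cdots Qz_m\Omega\rangle,\qquad [z_1\cdots z_m]=Qz_1Qz_2\cdots Qz_m\Omega .$$
Set $[1]=\Omega$ and extend linearly. Inserting $1=Q+|\Omega\rangle\langle\Omega|$ expresses moments as sums over interval partitions, so $b^\varphi$ is the usual Boolean cumulant functional [12]. With $\ell=b^\varphi$, we have
$$z[q]=[zq]+\ell(zq)\Omega\quad(q\in\mathcal Q_n),\qquad \langle[q],[q']\rangle=\ell(q^*q')\quad(q,q'\in\mathcal Q_n^\circ).\tag{3.1}$$

The following fact is known; see [2] and [7, Section 9.2].

**Lemma 3.1.** *The map $\varphi\mapsto b^\varphi$ is a bijection from the distributions onto $\mathcal C$.*

*Proof.* By (3.1), the map takes values in $\mathcal C$. It is injective because cumulants determine moments. Given $\ell\in\mathcal C$, equip $\mathbb C\Omega\oplus\mathcal Q_n^\circ$ with the positive semidefinite form in (3.1), where $\Omega$ is a unit vector orthogonal to $\mathcal Q_n^\circ$. The first formula in (3.1) defines mutually adjoint operators for $z$ and $z^*$, which therefore descend to the quotient by the null space. The vector state at $\Omega$ has Boolean cumulants $\ell$. ∎

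### 3.2 Peripheral projections

Let $A$ be a power-bounded operator on a finite-dimensional space. Its peripheral eigenvalues are semisimple; let $\Pi_A$ be their spectral projection. The Jordan form gives the following facts:

- $\Pi_A$ is the limit of a subsequence of $(A^k)$;
- $A(1-\Pi_A)$ has spectral radius less than one;
- $\Pi_{A^k}=\Pi_A$ and $\Pi_{A\otimes A'}=\Pi_A\otimes\Pi_{A'}$.

Write $\Pi_\varepsilon=\Pi_{L_\varepsilon}$, and $\Pi$ for the induced map on functionals. The space $\operatorname{Fix}L_\varepsilon$ is spanned by the tensor products of peripheral eigenvectors whose eigenvalues have product one.

### 3.3 The action on cumulants

We use the following formula from [10, Theorem 3.6], in the form [1, Corollary 3.21]. For $z_j\in\mathcal Q_n$ and $c_j\in B$,
$$\kappa_m^E(c_0z_1c_1,z_2c_2,\dots,z_mc_m)=\kappa_m(z_1,\dots,z_m)\,\psi(c_1)\cdots\psi(c_{m-1})\,c_0c_m.\tag{3.2}$$
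Expand $y_i=\sum_ku_{ik}x_k$ in (3.2). The $B$-valued cumulant tensor of $Y$ of type $\varepsilon$ is then $\widehat L_\varepsilon\kappa_\varepsilon$, where $\widehat L_\varepsilon$ is obtained from $L_\varepsilon$ by changing at most one factor:

- on a singleton $\{1\}$ with $\varepsilon_1=\varnothing$, use $\xi\mapsto U\xi$;
- on a singleton $\{m\}$ with $\varepsilon_m=*$, use $\xi^*\mapsto\xi^*U^*$;
- on the outer pair, use $a\mapsto UaU^*$.

Applying $\psi$ to $\widehat L_\varepsilon$ gives $L_\varepsilon$.

**Lemma 3.2.** *We have*
$$b_\varepsilon^{\psi\star\varphi}=L_\varepsilon b_\varepsilon^\varphi+R_\varepsilon(\varphi),\tag{3.3}$$
*where $R_\varepsilon$ is a polynomial, without constant or linear terms, in the Boolean cumulants of $\varphi$ of order less than $|\varepsilon|$. The operator $L$ associated with $\psi^{\star k}$ is $L^k$.*

*Proof.* Apply $\psi$ to the $B$-valued moment-cumulant formula for $Y$. The one-block partition gives $L_\varepsilon\kappa_\varepsilon$. By (3.2), every other partition gives products of at least two cumulants of $\varphi$ of lower order. Moments, free cumulants and Boolean cumulants of a given order differ by terms of this same kind, which proves (3.3).

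For a product of $k$ free copies of $U$, freeness gives the data $M^k,S^k,T^k$. This proves the last assertion. ∎

## 4 The finite de Finetti theorem for an arbitrary state

### 4.1 A lemma on peripheral vectors

The argument in this subsection is the standard Schwarz inequality argument for peripheral spectra; compare [6]. Write $|z|^2=z^*z$.

Let $\xi$ be a peripheral eigenvector of $M$, with eigenvalue $\lambda$. Since $M$ is a contraction, $M^*\xi=\bar\lambda\xi$. Expanding the squares gives
$$\psi(|(U-M)\xi|^2)=\psi(|(U^*-M^*)\xi|^2)=0,\tag{4.1}$$
$$\psi(|\xi^*(U-M)|^2)=S(\xi\xi^*)-\xi\xi^*,\qquad \psi(|\xi^*(U^*-M^*)|^2)=T(\xi\xi^*)-\xi\xi^*.\tag{4.2}$$
For peripheral eigenvectors $a$ of $S$ and $a'$ of $T$, we likewise have
$$\psi(|U^*aU-S(a)|^2)=S(a^*a)-a^*a,\qquad \psi(|Ua'U^*-T(a')|^2)=T(a'^*a')-a'^*a'.\tag{4.3}$$

Call $\theta\in\mathbb C^n$ *recurrent* if $\Delta\theta=0$ for every matrix $\Delta\ge0$ with $\Pi_T\Delta=0$. Let $(K,\Omega)$ be the GNS space of $\psi$.

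**Lemma 4.1.**

1. *Each right-hand side in (4.2) and (4.3) is annihilated by the corresponding projection $\Pi_S$ or $\Pi_T$.*
2. *If $\theta$ is recurrent, $a\in\operatorname{ran}\Pi_T$ and $\zeta\in\operatorname{ran}\Pi_M$, then*
$$UaU^*\theta\Omega=T(a)\theta\Omega,\qquad \zeta^*U^*\theta\Omega=\zeta^*M^*\theta\,\Omega .$$
3. *Peripheral eigenvectors of $M$ are recurrent. Every functional $\sigma=\sigma\circ\Pi_T$ is a linear combination of functionals $\theta^*(\cdot)\theta$ with $\theta$ recurrent.*

*Proof.* (1) Each right-hand side has the form $\Delta=A(c)-c\ge0$ with $A\in\{S,T\}$. The sums $\sum_{j<k}A^j(\Delta)=A^k(c)-c$ are bounded and have positive terms. Hence $A^j(\Delta)\to0$, so $\Pi_A\Delta=0$.

(2) By linearity, take $a$ and $\zeta$ to be eigenvectors. The squared norm of each difference is then $\theta^*\Delta\theta$, with $\Delta$ as in (1) for $A=T$. It therefore vanishes.

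(3) The map $\Pi_T$ is positive, being a limit of powers of $T$. So the functionals in question are spanned by the positive ones among them. Write a positive one as $\sum_j\theta_j^*(\cdot)\theta_j$. It vanishes on $\ker\Pi_T$, so each $\theta_j$ is recurrent. For a peripheral eigenvector $\xi$ of $M$, equation (4.1) gives $\xi^*T(\cdot)\xi=\xi^*(\cdot)\xi$, and the same argument applies. ∎

### 4.2 Linear evolution of the peripheral cumulants

**Proposition 4.2.** *If $\ell=b^\varphi$ satisfies $\Pi\ell=\ell$, then $\Pi b^{\psi\star\varphi}=L\ell$.*

*Proof.* **Step 1: the model.** Realize $X$ and $U$ on the free product of $(H,\Omega)$ and $(K,\Omega)$. Let $Q$ now denote the projection onto $\Omega^\perp$ in this space.

The free product contains $H\otimes K$, on which $x_i$ acts as $x_i\otimes1$. The algebra $B$ acts on $\Omega\otimes K=K$ by its GNS representation. For $c\in B$ and $\eta,\eta'\in H^\circ\otimes K$, we have
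$$\langle\eta',c\eta\rangle=\psi(c)\langle\eta',\eta\rangle,\qquad c\eta\perp\Omega.\tag{4.4}$$

**Step 2: test vectors.** Fix $\varepsilon$ of length $m$. We must show that $b^{\psi\star\varphi}_\varepsilon$ and $L_\varepsilon\ell_\varepsilon$ agree on every functional that factors through $\Pi_\varepsilon$. By Lemma 4.1(3), it suffices to contract

- each singleton with a peripheral eigenvector $\xi$ of $M$;
- each inner pair with a peripheral eigenvector $a$ of $S$;
- the outer pair, if present, with $\theta^*(\cdot)\theta$ for a recurrent $\theta$.

The contraction of $b_\varepsilon^{\psi\star\varphi}$ is
$$\langle\Omega,G_1QG_2\cdots QG_r\Omega\rangle.\tag{4.5}$$
Each $G_j$ has the form $\xi^*Y$, $Y^*\xi$ or $Y^*aQY$, except that an outer pair contributes $G_1=\theta^*Y$ and $G_r=Y^*\theta$. To the three forms associate, respectively,
$$g_j=\xi^*Mt,\qquad g_j=t^*M^*\xi,\qquad g_j=t^*S(a)t.$$
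The contraction of $L_\varepsilon\ell_\varepsilon$ is
$$\ell(g_1\cdots g_r)\qquad\text{or}\qquad\theta^*T\big(\ell(tg_2\cdots g_{r-1}t^*)\big)\theta,\tag{4.6}$$
according as there is no outer pair or there is one.

**Step 3: three identities.** We define vectors $v(q)$ in two cases.

*Case I: $\varepsilon_m=\varnothing$.* Put $v(q)=[q]\otimes\Omega$. Here $q$ is either $1$ or a combination of monomials ending in an unstarred letter.

*Case II: $\varepsilon_m=*$.* Let $\theta$ be the test vector at position $m$. It is recurrent whether this position is a singleton or part of the outer pair. For $q\in\mathcal Q_n$, put
$$v(q)=\sum_k[qt_k^*]\otimes(U^*\theta\Omega)_k .$$

In both cases $v(q)$ equals $\Omega$ or lies in $H^\circ\otimes K$. Let $\eta$ be the column $(v(t_iq))_i$, whose entries lie in $H^\circ\otimes K$.

(a) *For test elements $a$ and $\xi$,*
$$U^*aU\eta=S(a)\eta,\qquad \xi^*U\eta=\xi^*M\eta,\qquad U^*\xi\,v(q)=M^*\xi\,v(q).$$
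By (3.1), the functional $c\mapsto\langle\eta,c\eta\rangle$ on $M_n(\mathbb C)$ is a linear combination of functionals $c\mapsto\ell(w\,t^*ct\,w')$. The displayed letters form an inner pair. Since $\Pi\ell=\ell$, this functional vanishes on $\ker\Pi_S$. By (4.2)–(4.4) and Lemma 4.1(1), the differences in the first two identities have norm zero. The third identity follows from (4.1) and (4.4).

(b) *We have*
$$Yv(q)=U\eta+\begin{cases}M\ell(tq)\,\Omega&\text{in Case I},\\ T(\ell(tqt^*))\,\theta\,\Omega&\text{in Case II}.\end{cases}$$
In Case I, (3.1) gives $Xv(q)=\eta+\ell(tq)\Omega$. The first position of $tq$ is a singleton, so $\ell(tq)\in\operatorname{ran}\Pi_M$, and (4.1) applies. In Case II, it gives $Xv(q)=\eta+\ell(tqt^*)U^*\theta\Omega$. The end positions of $tqt^*$ form an outer pair, so $\ell(tqt^*)\in\operatorname{ran}\Pi_T$, and Lemma 4.1(2) applies.

(c) *We have*
$$x_i^*v(q)=v(t_i^*q)+\begin{cases}\ell(t_i^*q)\,\Omega&\text{in Case I},\\ \ell(t_i^*qt^*)M^*\theta\,\Omega&\text{in Case II}.\end{cases}$$
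Case I is (3.1). In Case II, (3.1) gives the remainder $\ell(t_i^*qt^*)U^*\theta\Omega$. The last position of $t_i^*qt^*$ is a singleton. Thus the row $\ell(t_i^*qt^*)$ equals $\zeta^*$ for some $\zeta\in\operatorname{ran}\Pi_M$, and Lemma 4.1(2) applies.

The same reasoning, applied to the row $\ell(t^*)$, gives in Case II
$$Y^*\theta\Omega=v(1)+\ell(t^*)M^*\theta\,\Omega.\tag{4.7}$$

**Step 4: conclusion.** By (b) and (4.4), $QYv(q)=U\eta$. Together with (a) and (c), this shows that
$$QG_jv(q)=v(g_jq)$$
for each of the three forms of $G_j$.

Now evaluate (4.5) from the right. In Case I start from $\Omega=v(1)$. In Case II start from $QG_r\Omega=v(1)$, given by (4.7), which also settles the case $r=1$. At the last step, read off the coefficient of $\Omega$ from (a)–(c). The result is exactly (4.6). Since $\Pi L\ell=L\ell$, the proposition follows. ∎

### 4.3 Proof of Theorem A

*The map takes values in $\mathcal C_\psi$.* For $\ell\in\mathcal C$, Lemma 3.2 gives
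$$L\ell=\lim_{s\downarrow0}s^{-1}b^{\psi\star\varphi_{s\ell}}\in\mathcal C.$$
Taking Cesàro means, we obtain $P\mathcal C=\mathcal C_\psi$.

*Injectivity.* Let $\varphi$ be stationary and put $\ell=Pb^\varphi$. By (3.3), $(1-L_\varepsilon)b^\varphi_\varepsilon=R_\varepsilon(\varphi)$. The operator $1-L_\varepsilon+P_\varepsilon$ is invertible and fixes $\ell_\varepsilon$. Hence
$$b^\varphi_\varepsilon=\ell_\varepsilon+(1-L_\varepsilon+P_\varepsilon)^{-1}R_\varepsilon(\varphi).\tag{4.8}$$
This determines $\varphi$ from $\ell$ by induction on $|\varepsilon|$.

*Surjectivity.* Let $\ell\in\mathcal C_\psi$ and put $\varphi_k=\psi^{\star k}\star\varphi_\ell$. The state $\psi^{\star k}$ has the same peripheral projections as $\psi$, and $\Pi\ell=\ell$. Proposition 4.2, applied to $\psi^{\star k}$, gives
$$\Pi b^{\varphi_k}=L^k\ell=\ell .$$
The remaining components $w_k=(1-\Pi_\varepsilon)b_\varepsilon^{\varphi_k}$ satisfy
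$$w_{k+1}=L_\varepsilon w_k+(1-\Pi_\varepsilon)R_\varepsilon(\varphi_k).$$
By induction on $|\varepsilon|$, the last term converges. Since $L_\varepsilon$ has spectral radius less than one on $\ker\Pi_\varepsilon$, the sequence $(w_k)$ converges too.

Thus the states $\varphi_k$ converge to a state $\varphi$. It is stationary by continuity, and $Pb^\varphi=P\Pi b^\varphi=\ell$. ∎

**Corollary 4.3.** *For each $\varepsilon$, the span of the free cumulant tensors $\kappa_\varepsilon$ of stationary distributions contains $\operatorname{Fix}L_\varepsilon$.*

*Proof.* Let $\ell\in\mathcal C_\psi$. By (4.8) and induction, the stationary distribution with parameter $s\ell$ has $b_\varepsilon=s\ell_\varepsilon+O(s^2)$. Hence also $\kappa_\varepsilon=s\ell_\varepsilon+O(s^2)$, so the span contains $\ell_\varepsilon$.

The cone $\mathcal C$ contains the restriction of every state. States separate the elements of $\mathcal Q_n$, because a nonzero polynomial is nonzero at some tuple of matrices. So the $\varepsilon$-components of $\mathcal C$ span $(\mathbb C^n)^{\otimes|\varepsilon|}$. Those of $\mathcal C_\psi=P\mathcal C$ therefore span $\operatorname{Fix}L_\varepsilon$. ∎

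## 5 De Finetti theorems in terms of free cumulants

### 5.1 Stationarity and invariance

Suppose that $\widehat L_{\varepsilon'}\kappa_{\varepsilon'}=\kappa_{\varepsilon'}1$ for all words shorter than $\varepsilon$. In the $B$-valued moment-cumulant formula, every partition with several blocks then contributes the same scalar for $Y$ as for $X$. Hence
$$(E\circ\alpha)_\varepsilon-\varphi_\varepsilon1=\widehat L_\varepsilon\kappa_\varepsilon-\kappa_\varepsilon1.\tag{5.1}$$
By induction, $\varphi$ is invariant if and only if $\widehat L_\varepsilon\kappa_\varepsilon=\kappa_\varepsilon1$ for every $\varepsilon$.

*Proof of Theorem B.* Implication (2) → (1): Consider a product of peripheral eigenvectors that is fixed by $L_\varepsilon$. The eigenvalue of its outer pair, if there is one, lies in $\Gamma$. So condition (2) gives
$$L_\varepsilon v=v\iff\widehat L_\varepsilon v=v1.\tag{5.2}$$
Let $\varphi$ be stationary, and assume inductively the hypothesis of (5.1). Applying $\psi$ to (5.1) gives $L_\varepsilon\kappa_\varepsilon=\kappa_\varepsilon$, and (5.2) continues the induction. Thus $\varphi$ is invariant. The description by free cumulants also follows from (5.2).

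Implication (1) → (2): Corollary 4.3 shows that (5.2) holds. Choose a functional $f=f\circ S\neq0$, and let $\xi$ be a peripheral eigenvector of $M$ with eigenvalue $\lambda$. For $\varepsilon=(\varnothing,*,*,\varnothing)$, the tensor $\xi\otimes\xi^*\otimes f$ is fixed by $L_\varepsilon$. Then (5.2) gives $U\xi=\lambda\xi$.

Next let $T(a)=\lambda a$ with $\lambda\in\Gamma$. The spectrum of $S$ is closed under conjugation. So $\bar\lambda$ is a product of $p$ peripheral eigenvalues of $M$, $q$ of $S$, and $r$ of $M^*$, for some $p,q,r\geq 0$. The word
$$\varnothing^{p+1}(*\,\varnothing)^q\,*^{r+1}$$
has an outer pair and exactly the required other blocks. Place $a$ on the outer pair and the corresponding eigenvectors elsewhere. Now (5.2) gives $UaU^*=\lambda a$.

Finally, let $\psi$ be tracial. Then $\psi$ is faithful on $B$, and $S$ and $T$ preserve $\operatorname{tr}$. Equation (4.1) gives $U\xi=M\xi$ for peripheral eigenvectors of $M$. Taking traces in (4.3) gives
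$$U^*aU=S(a),\qquad Ua'U^*=T(a')\tag{5.3}$$
for peripheral eigenvectors of $S$ and $T$. So (2) holds. ∎

**Example 5.1.** The conditions of Theorem B can fail. By Stinespring's theorem, every unital completely positive map on $M_n(\mathbb C)$ arises as $T$ from a unitary on some $\mathbb C^n\otimes\mathbb C^d$ and a vector state. For $n=3$, take
$$T(a)=\operatorname{diag}\big(a_{11},a_{22},\tfrac12(a_{11}+a_{22})\big).$$
This map fixes $a=\operatorname{diag}(1,-1,0)$ but not $a^2$. Hence $UaU^*\ne a$, and there are stationary distributions that are not invariant.

### 5.2 States that can replace the Haar trace

*Proof of Theorem C.* Implication (2) → (3): If $\varepsilon$ has a singleton, then $\operatorname{Fix}L_\varepsilon=0$. The words without singletons are exactly the alternating words of even length. For these, a fixed vector has the factor $\rho$ on each inner pair. Its factor on the outer pair, if present, is then fixed by $T$ and hence scalar.

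So the equations $L_\varepsilon\kappa_\varepsilon=\kappa_\varepsilon$ say precisely that $\varphi$ is $\rho$-diagonal. Condition (2) of Theorem B holds, since $M$ has no peripheral eigenvalue, $\Gamma=\{1\}$ and $UU^*=1$. That theorem gives (3).

Implication (3) → (1) is immediate.

Implication (1) → (2): By Corollary 4.3, every vector in $\operatorname{Fix}L_\varepsilon$ has the form prescribed for $\rho$-diagonal cumulants. The word $(\varnothing,*)$ gives $\operatorname{Fix}T=\mathbb C1$. A peripheral eigenvector of $M$ would give, as above, a nonzero fixed tensor for the non-alternating word $(\varnothing,*,*,\varnothing)$. Hence $M^k\to0$.

Suppose that $f\circ S=\lambda f$ with $|\lambda|=1$, and put $f^*(a)=\overline{f(a^*)}$. Then $f\otimes f^*$ is fixed for the word $(*,\varnothing,*,\varnothing)$, so $f\in\mathbb C\rho$. Since $S(1)=1$, the only peripheral eigenvalue of $S$ is $1$, and it is simple. Therefore $S^k\to\rho(\cdot)1$. ∎

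Only the relation $UU^*=1$ is needed to see that $\rho$-diagonal cumulants are fixed by $\widehat L_\varepsilon$. So in Theorem C invariance holds in $\operatorname{Pol}(U_n^{\rm nc})$ itself, as in [1], and not only in $B$.

If $\rho$ is not pure, the condition $M^k\to0$ is redundant. Indeed, by (4.1), a peripheral unit eigenvector of $M$ defines a pure $S$-invariant state.

Every $\rho$ occurs in Theorem C. Take $u_{ik}=\pm e_{ki}$ in $(M_n(\mathbb C),\rho)$, with one common independent fair sign. Then $M=0$ and $S=T=\rho(\cdot)1$.

### 5.3 The tracial case

**Corollary 5.2.** *Let $n\ge2$ and let $\psi$ be tracial. The equivalences of [1, Theorem 4.2] hold with $\psi$ in place of $h_n$ if and only if no nonscalar $a\in M_n(\mathbb C)$ satisfies $U^*aU\in\mathbb Ca$.*

*Proof.* By (5.3) and $\operatorname{tr}\circ S=\operatorname{tr}$, the condition is equivalent to $S^k\to\operatorname{tr}(\cdot)1$. The map $T$ is the Hilbert–Schmidt adjoint of $S$, so its powers then have the same limit. Apply Theorem C, noting that $\operatorname{tr}$ is not pure. ∎

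**Example 5.3.** Let $U$ take two values, each with probability $1/2$. The first is $\operatorname{diag}(z_1,\dots,z_n)$, where $|z_i|=1$ and the numbers $\bar z_iz_j$, $i\ne j$, are distinct and different from $1$. The second is the cyclic shift.

An eigenvector of conjugation by the first matrix is diagonal, with eigenvalue $1$, or is a multiple of one off-diagonal matrix unit. Conjugation by the shift has the same eigenvalue on it only if it is scalar. Thus stationarity under this single $U$, whose entries generate $\mathbb C^2$, already implies invariance under the Haar trace.

### 5.4 The parameters for the Haar trace

For tracial distributions, [1, Proposition 4.4] shows that the law of $X^*X$ determines an $h_n$-invariant family. In general two laws are needed, and they are unconstrained. An analogous statement for one $\eta$-diagonal variable appears in [3].

**Proposition 5.4.** *The sequences $\varphi((X^*X)^r)$ and $\varphi\big(((XX^*)^r)_{11}\big)$, $r\ge0$, give a bijection from the $h_n$-invariant distributions onto all pairs of moment sequences of probability measures on $[0,\infty)$.*

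*Proof.* Both are Stieltjes moment sequences, by positivity of $\varphi$. Their $r$-th terms equal $\beta_r$ and $\beta'_r$, respectively, plus polynomials in cumulants of lower order. This gives injectivity.

Let $\mu,\nu$ be probability measures on $[0,\infty)$ with all moments finite. Let $H_\mu\subset L^2(\mu)$ and $H_\nu\subset L^2(\nu)$ consist of the polynomials in $\sqrt s$, and put
$$H=H_\mu\oplus H_\nu^{\oplus n}\oplus c_{00}.$$
Let $\Omega,\eta_1,\dots,\eta_n$ be the constant functions $1$ in the first $n+1$ summands. Let $A$ act as multiplication by $\sqrt s$ on these summands and as zero on $c_{00}$.

Both $H$ and $\mathbb C^n\otimes H$ have countably infinite algebraic dimension. Gram–Schmidt gives an isometric bijection $V\colon H\to\mathbb C^n\otimes H$ with $V\eta_i=e_i\otimes\Omega$, where $(e_i)$ is the standard basis. For the column $Z=VA$, the vector state $\phi$ at $\Omega$ satisfies
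$$\phi((Z^*Z)^r)=\int s^r\,d\mu,\qquad \phi((ZZ^*)^r)=\Big(\int s^r\,d\nu\Big)1_n.$$
Take $U$ with law $h_n$, free from $Z$. Then $X=UZ$ has the same two moment sequences, since $X^*X=Z^*Z$ and $T(1)=1$. It is stationary because $h_n\star h_n=h_n$, and hence invariant by Theorem C. ∎

## 6 De Finetti theorems for bialgebra actions

The representation $u_{ik}\mapsto e_{ki}$ was used in [1, Lemma 6.4 and Theorem 6.3] to exclude nonzero invariant sequences for faithful states. We show that it determines all invariant distributions.

Put $\delta_\varepsilon(i)=\omega(s_{i_1}^{\varepsilon_1}\cdots s_{i_m}^{\varepsilon_m})$. This vanishes if $\varepsilon_1=*$ or $\varepsilon_m=\varnothing$. If $(\varepsilon_j,\varepsilon_{j+1})=(\varnothing,*)$, the relation $s_is_k^*=\delta_{ik}1$ gives
$$\delta_\varepsilon(i)=\delta_{i_ji_{j+1}}\,\delta_{\varepsilon'}(i'),\tag{6.1}$$
where primes denote deletion of the positions $j$ and $j+1$.

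There is at most one noncrossing pairing in which every pair has $\varnothing$ on the left and $*$ on the right. We have $\delta_\varepsilon(i)=1$ if it exists and $i$ is constant on its pairs, and $\delta_\varepsilon(i)=0$ otherwise.

*Proof of Theorem D.* Implication (1) → (2) is immediate.

Implication (2) → (3): We show by induction on $m$ that every solution $v$ of (2.1) in this representation is a multiple of $\delta_\varepsilon$. The empty word is trivial.

If $\varepsilon_1=*$, every summand on the left of (2.1) begins with a matrix unit $e_{i_1k_1}$. The sum thus has rank at most one. Since $n\ge2$, this forces $v_i=0$. If $\varepsilon_m=\varnothing$, every summand ends with $e_{k_mi_m}$, and again $v_i=0$.

Otherwise, some $j$ satisfies $(\varepsilon_j,\varepsilon_{j+1})=(\varnothing,*)$. The corresponding factors multiply to
$$e_{k_ji_j}e_{i_{j+1}k_{j+1}}=\delta_{i_ji_{j+1}}e_{k_jk_{j+1}}.$$
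Hence (2.1) shows that $v_i=\delta_{i_ji_{j+1}}v'_{i'}$ for some tensor $v'$. Substitute this back and use $\sum_ku_{ik}u_{lk}^*=\delta_{il}1$. We find that $v'$ solves (2.1) for $\varepsilon'$, and (6.1) completes the induction.

Evaluating at $i=(1,\dots,1)$ identifies the multiple:
$$\varphi(x_{i_1}^{\varepsilon_1}\cdots x_{i_m}^{\varepsilon_m})=\delta_\varepsilon(i)\,\varphi(x_1^{\varepsilon_1}\cdots x_1^{\varepsilon_m}).$$
This is (3).

Implication (3) → (4): Take $D=1\otimes A$, $F=\omega\otimes\mathrm{id}$ and $z_i=s_i\otimes x_1$. Then
$$F(d_0z_{i_1}^{\varepsilon_1}d_1\cdots z_{i_m}^{\varepsilon_m}d_m)=\delta_\varepsilon(i)\,d_0x_1^{\varepsilon_1}d_1\cdots x_1^{\varepsilon_m}d_m .$$
These are the moments of a $D$-valued free centered circular family with variances $F(z_idz_i^*)=x_1dx_1^*$ and $F(z_i^*dz_i)=0$.

Implication (4) → (1): We follow [1, Proposition 6.5]. In the moment-cumulant formula, only the pairing described above can contribute. Since the variances are identical, $\varphi_\varepsilon$ is a multiple of $\delta_\varepsilon$. By (6.1) and $UU^*=1$, the tensor $\delta_\varepsilon$ satisfies (2.1). ∎

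Applying the theorem for every $n$ gives the same characterization of infinite sequences, with annihilation operators on the Fock space over $\ell^2(\mathbb N)$. The converse to [1, Proposition 6.5] obtained here is a statement about distributions: the circular family is realized in a larger algebra than $A$.
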